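\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}^2}
\newcommand\CPbar{\overline{\mathbb{CP}}{}^2}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Classes orthogonal to the basic classes]
{Lagrangian Tori and Classes Orthogonal to the Seiberg-Witten Basic Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The proof by Feehan and Leness of Witten's conjecture in low degrees requires
an integral class which is orthogonal to every Seiberg-Witten basic class and
has square $2-(\chi+\sigma)$. They asked whether classes of this kind exist on
every four-manifold with $b_2^+\geq 3$. We show that they do not. There are
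symplectic counterexamples with $H_1=0$ for all odd $b_2^+\geq 3$ and all
$b_2^-\geq b_2^+$, and simply connected ones for almost all odd $b_2^+$ and all
$b_2^-\geq b_2^++2$. The squares which do occur can be kept arbitrarily far
from $-(\chi+\sigma)$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
Our aim is to settle a problem raised by Feehan and Leness
\cite[\S 1.1 and Appendix A]{FL}. Unless we say otherwise, a four-manifold $X$
is closed, connected, oriented and smooth, with Euler characteristic $\chi$ and
signature $\sigma$. When $b_2^+(X)>1$, let $B\subset H^2(X;\ZZ)$ be the set of
Seiberg-Witten basic classes and let $B^\perp$ be its orthogonal complement for
the intersection form. Set $c(X)=-\frac14(7\chi+11\sigma)$.

Theorem 1.1 of \cite{FL} verifies Witten's formula \cite{Witten} for the
Donaldson series in degrees less than $c(X)$. Apart from the simple type and
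effectiveness hypotheses, its proof needs classes
\begin{equation}
\label{eq:Lambda}
\Lambda_j\in B^\perp,\qquad \Lambda_j^2=2j-(\chi+\sigma),\qquad j=1,2,3.
\end{equation}
These exist if $X$ is \emph{abundant}, meaning that $B^\perp$ contains a
hyperbolic plane \cite{FKLM}. Simply connected algebraic surfaces with
$b_2^+\geq3$ are abundant \cite[Appendix A]{FL}. Certain homotopy K3 surfaces
are not, but they still carry the classes \eqref{eq:Lambda} \cite{FKLM}. Feehan
and Leness asked whether every four-manifold with $b_2^+\geq 3$ carries such
classes, and indicated that they expected so. The answer is no.

\begin{thm}
\label{thm:RankOne}
Let $p\geq 3$ be odd and let $q\geq p$. There are infinitely many pairwise
non-diffeomorphic symplectic four-manifolds $X$ with $H_1(X;\ZZ)=0$,
$b_2^+(X)=p$ and $b_2^-(X)=q$, minimal if $q=p$, for which
\begin{equation}
\label{eq:Squares}
\{\Lambda^2:\Lambda\in B^\perp\}
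=\{-\tfrac12(\chi+\sigma)m^2: m\in\ZZ\}.
\end{equation}
In particular, $|\Lambda^2+\chi+\sigma|\geq p+1$ for every
$\Lambda\in B^\perp$. The class $\Lambda_1$ does not exist, and if $p\geq 7$
then none of the classes \eqref{eq:Lambda} exists.
\end{thm}

We do not determine the fundamental groups of these manifolds. The next theorem
shows that simple connectivity does not restore the classes.

\begin{thm}
\label{thm:SimplyConnected}
Let $p\geq 3$ be odd and let $q\geq p+2$. There are infinitely many pairwise
non-diffeomorphic symplectic four-manifolds $X$ homeomorphic to
$p\,\CP\#q\,\CPbar$, minimal if $q=p+2$, such that every $\Lambda\in B^\perp$
satisfies
\begin{equation}
\label{eq:Ternary}
-4\Lambda^2=(4p+2)y^2+a^2+b^2\quad\text{for some }y,a,b\in\ZZ.
\end{equation}
None of these manifolds is abundant. For each $N\geq0$ and all odd $p$ outside a
set of density zero, depending only on $N$, they carry no $\Lambda\in B^\perp$
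with
$$
|\Lambda^2+\chi+\sigma|\leq N.
$$
\end{thm}

For example, $\Lambda_1$ is missing when $p=11$, and all three classes
\eqref{eq:Lambda} are missing when $p=237$. Since $N$ is arbitrary, the problem
keeps its negative answer if $\{1,2,3\}$ is replaced by any other finite set of
integers $j$.

The manifolds above have simple type, being symplectic. They have
$c(X)=q-\frac12(9p+7)$, so every sufficiently large value of $c(X)$ occurs for
each $p$. Thus the classes can be missing where the range of degrees in
\cite{FL} is as long as one likes.

The scope of these results is limited. They answer the stated problem, but they
are narrower than the principal conjectures of the subject and neither prove nor
refute Witten's formula. Our minimal examples have $c(X)<0$, and those with
$c(X)\geq 3$ are their blow-ups. We do not know whether a minimal four-manifold
with $c(X)\geq 3$ must carry the classes \eqref{eq:Lambda}.

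The individual constructions that we combine are known. Surgery on tori was used
to enlarge the span of the basic classes in the examples of \cite{FKLM}, and
Stipsicz \cite{Stipsicz} used basic classes to exclude Gompf nuclei. Knot
surgery is due to Fintushel and Stern \cite{FSKnots}. The idea of obtaining
several canonical classes on one manifold by changing the orientations of tori
comes from McMullen and Taubes \cite{MT}, Smith \cite{Smith} and Vidussi
\cite{Vidussi}. Killing the first homology of a product of surfaces by Luttinger
surgeries is a method of Fintushel, Park and Stern \cite{FPS}. Our simply
connected examples start from an exotic $\CP\#3\CPbar$, as constructed in
\cite{AP}, \cite{BK}. What we add is the choice of manifolds in which tori
account for all but a lattice of rank two or four, and the arithmetic of what
remains.

\subsection{An outline of the proofs}
There are two steps. In Step (i) we take a symplectic four-manifold with
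disjoint, homologically independent Lagrangian tori, spanning an isotropic
lattice $U$. Knot surgery on all of them produces a manifold with the same
intersection form whose basic classes span, over the rationals, a space
containing $U$ and the canonical class $K$. Squares of classes in $B^\perp$ are
then squares of vectors orthogonal to $K$ in $U^\perp/U$.

In Step (ii) we construct manifolds with $b_2^+$ arbitrarily large for which
$U^\perp/U$ has signature $(1,1)$ or $(1,3)$. The orthogonal complement of $K$
is negative definite of rank one or three, and it represents few integers of
size comparable to $\chi+\sigma$. The examples of \cite{FKLM} behave differently
because there $B^\perp$ contains $-E_8$, which represents every negative even
integer. For this reason we avoid elliptic surfaces when killing fundamental
groups.

\subsection{A guide to the article}
Section \ref{sec:Prelim} lists the results that we quote. Step (i) is carried
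out in \S\ref{sec:Span} and Step (ii) in \S\ref{sec:Examples}, where both
theorems are proved. Appendix \ref{sec:Squares} contains the number theory
needed for Theorem \ref{thm:SimplyConnected}.

\section{Preliminaries}
\label{sec:Prelim}
In this section we recall the properties of basic classes and the symplectic
constructions used later. We identify $H^2$ with $H_2$ by Poincar\'e duality. If
$H_1(X;\ZZ)=0$, these groups are torsion-free.

\subsection{Basic classes}
Suppose $b_2^+(X)>1$.
\begin{enumerate}
\item[(B1)] The set $B$ is finite and is preserved by diffeomorphisms. Every
$\beta\in B$ has $\beta^2\geq 2\chi+3\sigma$ \cite{Witten}.
\item[(B2)] If $X$ is symplectic, its canonical class is basic \cite{Taubes1}
and $X$ has simple type \cite{Taubes2}.
\item[(B3)] If $F\subset X$ is an embedded, connected, oriented surface of genus
$k\geq1$ and square zero, and $[F]$ is not torsion, then
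$|\beta\cdot F|\leq 2k-2$ for all $\beta\in B$ \cite{KM}.
\item[(B4)] If $X$ has simple type, the basic classes of $X\#\CPbar$ are the
classes $\beta\pm E$, where $\beta\in B$ and $E$ is the exceptional class
\cite{FSImmersed}.
\end{enumerate}
When $B$ is non-empty, a class orthogonal to all the $\beta\pm E$ is orthogonal
to $E$. So (B2) and (B4) show that \emph{blowing up a symplectic $X$ changes
neither the lattice $B^\perp$ nor the number $\chi+\sigma$}.

\subsection{Symplectic sums and Luttinger surgery}
\begin{enumerate}
\item[(S1)] Let $F_i\subset M_i$, $i=1,2$, be connected symplectic surfaces of
square zero with the same genus and area. Choose an orientation-preserving
diffeomorphism $F_1\to F_2$, covered by an isomorphism of normal bundles which
reverses the orientation of the fibers. The manifold obtained by gluing the two
exteriors accordingly is symplectic. Its form agrees with the given forms
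outside arbitrarily small neighborhoods of the $F_i$, and is a product form on
the neck \cite{Gompf}.
\item[(S2)] Let $T\subset M$ be a Lagrangian torus with meridian $\mu$, and let
$\gamma'$ be the Lagrangian push-off of an essential simple closed curve
$\gamma\subset T$. \emph{Luttinger surgery on $T$ along $\gamma$} removes a
small neighborhood of $T$ and reglues $T^2\times D^2$ so that $\mu\gamma'$
bounds a disk. The result is symplectic, with the same form outside that
neighborhood and the same $\chi$ and $\sigma$ \cite{Luttinger}, \cite{ADK}.
\item[(S3)] Luttinger surgery preserves minimality \cite{HoLi}. A symplectic sum
of two minimal manifolds along surfaces of positive genus is minimal
\cite{Usher}.
\end{enumerate}

\subsection{A small simply connected manifold}
We use the following part of the description of the manifold called $B$ by
Baldridge and Kirk \cite{BK}; see also \cite{ABBKP}.

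\begin{thm}
\label{thm:BK}
There is a minimal symplectic four-manifold with $\chi=6$ and $\sigma=-2$ which
contains a symplectic surface $F$ of genus two and square zero and Lagrangian
tori $T',T''$, all pairwise disjoint, with these properties. The complement of
$F\cup T'\cup T''$ has fundamental group $\ZZ^2$. The three meridians are
trivial in this group, and it is generated by the Lagrangian push-offs of a
simple closed curve on $T'$ and a simple closed curve on $T''$.
\end{thm}

Luttinger surgeries along those two curves kill the two generators. With (S3),
this gives:

\begin{cor}
\label{cor:Seed}
There is a minimal symplectic four-manifold $S$ with $\chi=6$ and $\sigma=-2$
which contains a symplectic surface $F$ of genus two and square zero with simply
connected complement.
\end{cor}

\section{Tori in the span of the basic classes}
\label{sec:Span}
In this section we carry out Step (i). We define the lattice left over by a
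collection of tori, and then show how to confine $B^\perp$ to it.

\subsection{Systems of tori and their cores}
\begin{defn}
\label{defn:System}
Let $(M,\omega)$ be a symplectic four-manifold with $H_1(M;\ZZ)=0$. A
\emph{system of tori} in $M$ is a collection of pairwise disjoint, oriented
Lagrangian tori $T_1,\dots,T_r$, $r\geq1$, for which there are classes
$R_k\in H_2(M;\ZZ)$ with $T_j\cdot R_k=\delta_{jk}$. We write $U$ for the span
of the $T_j$.
\end{defn}

The normal bundle of a Lagrangian torus is its cotangent bundle, and $TM$
restricts to the complexification of its tangent bundle. Hence $T_j^2=0$ and
$K_M\cdot T_j=0$, where $K_M$ is the canonical class. So $U\subset U^\perp$ and
$K_M\in U^\perp$. We call
$$
L=U^\perp/U
$$
the \emph{core} of the system and write $\bar v\in L$ for the image of
$v\in U^\perp$. The intersection form descends to $L$.

\begin{lem}
\label{lem:Core}
The core is unimodular, of signature $(b_2^+(M)-r,\,b_2^-(M)-r)$.
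\end{lem}

\begin{proof}
The classes $T_j,R_k$ have Gram matrix
$\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$. They therefore
span a unimodular sublattice $V$ of signature $(r,r)$, and
$H_2(M;\ZZ)=V\oplus V^\perp$. Since $U^\perp\cap V=U$, we have
$U^\perp=U\oplus V^\perp$ and $L\cong V^\perp$.
\end{proof}

\subsection{Knot surgery with all choices of signs}
\begin{prop}
\label{prop:Signs}
Let $T_1,\dots,T_r$ be a system of tori in $M$, and let $W$ be the complement of
small, disjoint, open tubular neighborhoods of the $T_j$. For each integer
$h\geq1$ there are a four-manifold $X_h\supset W$ and a map $f:X_h\to M$ of
degree one, equal to the identity on $W$, such that the following hold:
\begin{enumerate}
\item The map $f$ is an isomorphism on integral homology. We use it to identify
the two intersection forms.
\item For every $\eps\in\{\pm1\}^r$, the oriented manifold $X_h$ has a
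symplectic form with canonical class
\begin{equation}
\label{eq:Canonical}
K_\eps=K_M+2h\sum_{j=1}^r\eps_jT_j.
\end{equation}
\item If $W$ is simply connected, so is $X_h$.
\item If $M$ is minimal, so is $X_h$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a fibered knot of genus $h$ in $S^3$, with exterior $E$. Zero surgery on
it gives a three-manifold $P$ with a fibration $\theta:P\to S^1$ whose fibers
have genus $h$. The core $m$ of the surgery solid torus is a section. Let $\eta$
be a closed two-form on $P$ which is an area form on each fiber. Then
$$
\omega_Y=ds\wedge d\theta+\eta
$$
is a symplectic form on $Y=S^1\times P$, where $s$ is the coordinate on the
first factor. The torus $T=S^1\times m$ is symplectic of square zero. Its
exterior is $S^1\times E$ and its meridian is the longitude of the knot.

For each $j$, fix an orientation-preserving diffeomorphism $T_j\to T$ and a lift
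to the normal bundles which reverses the orientation of the fibers. Use these to
attach a copy of $S^1\times E$ to each boundary component of $W$, and call the
result $X_h$. No choice of signs has entered this definition.

There is a map $E\to S^1\times D^2$ which is a homeomorphism on the boundary,
takes the longitude to $\partial D^2$, and is an isomorphism on homology. Its
product with $S^1$ extends the identity of $W$ to a map $f:X_h\to M$ of degree
one. The Mayer-Vietoris sequence gives Assertion (1). The group
$\pi_1(S^1\times E)$ is normally generated by the image of the fundamental group
of the boundary, so van Kampen's theorem gives Assertion (3).

We turn to Assertion (2). Let $\zeta_k$ be a closed two-form on $M$ dual to
$R_k$, so that $\int_{T_j}\zeta_k=\delta_{jk}$. After adding exact forms
supported near the tori, we may assume that $\zeta_k$ restricts to a positive
area form on $T_k$ and to zero on the other $T_j$. For small $t>0$, the form
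$$
\omega_\eps=\omega+t\sum_k\eps_k\zeta_k
$$
is symplectic and has canonical class $K_M$. It makes $T_j$ a symplectic surface
of area $t$, oriented as $\eps_jT_j$.

Rescale $\omega_Y$ so that $T$ has area $t$, and give the $j$-th copy of $Y$ the
form $\eps_j\omega_Y$. The forms $\pm\omega_Y$ define the same orientation of
$Y$. If $\eps_j=-1$, the symplectic orientations of $T_j$, of $T$, and of both
normal bundles are all opposite to the original ones. Our fixed identifications
therefore satisfy the hypotheses of (S1) for either sign. Hence $X_h$ has a
symplectic form for every $\eps$. Since $Y$ is aspherical it is minimal, and
minimality is unchanged by deformation of a symplectic form. So Assertion (4)
follows from (S3).

It remains to compute the canonical class $K_\eps$. On $W$ the complex tangent
bundle of $X_h$ is that of $M$. In particular, $K_\eps$ vanishes on a parallel
copy of each $T_j$, and so on $U$. Let $A\subset M$ be a closed, oriented
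surface which meets the tubular neighborhoods in normal disks. The boundary of
each such disk also bounds a punctured fiber $\Phi$ in $S^1\times E$. Replacing
the disks by these fibers gives a surface $A'\subset X_h$ with
$f_*[A']\equiv[A]\pmod U$.

Along the boundary circle of a normal disk, trivialize the complex tangent
bundle by the radial vector field and a constant vector field tangent to the
torus. The disk and $\Phi$ are symplectic, and the second vector field extends
to a trivialization of the normal bundle of each. With their symplectic
orientations, their relative first Chern numbers are therefore their Euler
characteristics, $1$ and $1-2h$. The algebraic number of symplectically oriented
disks of $A$ at $T_j$ is $\eps_jT_j\cdot A$. As the canonical class is $-c_1$,
we obtain
$$
K_\eps\cdot A'=K_M\cdot A+2h\sum_j\eps_j\,T_j\cdot A.
$$
Both sides of \eqref{eq:Canonical} vanish on $U$, and $U$ together with the
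classes $[A']$ generates $H_2(X_h;\ZZ)$. This proves \eqref{eq:Canonical}.
\end{proof}

\begin{cor}
\label{cor:Confine}
Continue the notation of Proposition \ref{prop:Signs}, suppose $b_2^+(M)>1$, and
let $n\geq0$. Then the following hold:
\begin{enumerate}
\item For $X=X_h\#n\CPbar$, we have
$$
B^\perp\subset\{\Lambda\in U^\perp:\Lambda\cdot K_M=0\}\subset H_2(M;\ZZ).
$$
\item As $h$ varies, the manifolds $X_h\#n\CPbar$ represent infinitely many
diffeomorphism types.
\end{enumerate}
\end{cor}

\begin{proof}
By (B2), every $K_\eps$ is a basic class of $X_h$. Two of them whose signs
differ only in the $j$-th place differ by $\pm4hT_j$, and
$K_\eps+K_{-\eps}=2K_M$. This proves Assertion (1) when $n=0$, and blowing up
does not change $B^\perp$.

By (B1), the greatest divisibility of a non-zero difference of two basic classes
is finite and is a diffeomorphism invariant. By (B4) and the preceding
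paragraph, it is at least $4h$ for $X_h\#n\CPbar$. This proves Assertion (2).
\end{proof}

\section{Systems of tori with small cores}
\label{sec:Examples}
We now carry out Step (ii). Both constructions use the same Lagrangian tori in a
product of surfaces, which we describe first.

\subsection{Blocks of Lagrangian tori}
\label{subsec:Blocks}
Let $\Sigma$ and $C$ be closed, oriented surfaces of genus $2$ and $g\geq1$, and
give $\Sigma\times C$ a product symplectic form. Choose disjoint one-holed tori
$P_1,P_2\subset\Sigma$ and disjoint one-holed tori $Q_1,\dots,Q_g\subset C$. Let
$a_i,b_i\subset P_i$ and $c_j,d_j\subset Q_j$ be pairs of simple closed curves
meeting transversely in one point. A prime denotes a nearby, disjoint, parallel
copy.

The \emph{blocks} $P_i\times Q_j$ are pairwise disjoint. In each block we place
two disjoint Lagrangian tori, in one of two ways:
$$
\begin{array}{c|c|c|c}
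\text{type}&\text{torus}&\text{dual torus}&\text{surgery curve}\\ \hline
\mathrm{I}& a_i\times c_j& b_i\times d_j'& c_j\\
 & a_i'\times d_j& b_i\times c_j'& d_j\\ \hline
\mathrm{II}& a_i\times c_j& b_i'\times d_j& a_i\\
 & b_i\times c_j'& a_i'\times d_j& b_i
\end{array}
$$
Each dual torus lies in the block, meets the torus in its row transversely in
one point, and misses the other torus of the block. Choosing a type for every
block thus gives $4g$ disjoint Lagrangian tori. The meridian of each one bounds
a punctured dual torus in the complement of all of them. To \emph{surger a
block} means to perform Luttinger surgery on both its tori, along the curves in
the last column.

\subsection{A core of rank two}
\begin{proof}[Proof of Theorem \ref{thm:RankOne}]
Write $p=2g-3$, so that $g\geq3$. Give the blocks $(i,j)=(1,1)$ and $(2,2)$ type
II and all the others type I. Let $M$ be obtained from $\Sigma\times C$ by
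surgering the blocks
$$
(1,1),\ (2,2),\qquad (2,1),\ (1,2),\ (1,3),\dots,(1,g).
$$
It is symplectic and minimal by (S2) and (S3), with
$$
\chi=4(g-1),\qquad\sigma=0.
$$
The meridians of the surgered tori are null-homologous in their complement, so
that complement has the same first homology as $\Sigma\times C$. Each surgery
kills the class of its surgery curve. The first two blocks kill
$a_1,b_1,a_2,b_2$ and the others kill all the $c_j,d_j$. Hence $H_1(M;\ZZ)=0$
and $b_2^\pm(M)=2g-3=p$.

The blocks $(2,j)$ with $3\leq j\leq g$ are untouched. Their tori form a system
in $M$ with $r=2g-4$, the classes $R_k$ being given by the suitably oriented
dual tori. By Lemma \ref{lem:Core}, the core $L$ has rank two.

Choose points $u\in\Sigma$ outside $P_1\cup P_2$ and $v\in C$ outside all the
$Q_j$. The surfaces
$$
F=\Sigma\times\{v\},\qquad G=\{u\}\times C
$$
miss every block. They are symplectic surfaces in $M$, their classes lie in
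$U^\perp$, and $F^2=G^2=0$, $F\cdot G=1$. So $\bar F,\bar G$ span a unimodular
sublattice of full rank in $L$, and hence form a basis. The adjunction formula
gives $K_M\cdot F=2$ and $K_M\cdot G=2g-2$. Thus
$$
\bar K_M=(2g-2)\bar F+2\bar G.
$$

Let $X_h$ be given by Proposition \ref{prop:Signs}. We claim that the inclusion
in Corollary \ref{cor:Confine} is an equality. Let $\beta$ be a basic class of
$X_h$. The surfaces $F$ and $G$, and parallel copies of the tori of the system,
lie in $W\subset X_h$. By (B3) we have $\beta\in U^\perp$ and
$$
\bar\beta=x\bar F+y\bar G,\qquad |x|\leq 2g-2,\qquad |y|\leq2.
$$
By (B1), $2xy=\beta^2\geq 8(g-1)$. Therefore $\bar\beta=\pm\bar K_M$. Every
class in $U^\perp$ orthogonal to $K_M$ is then orthogonal to $\beta$, which
proves the claim.

The vectors of $L$ orthogonal to $\bar K_M$ are the multiples of
$(g-1)\bar F-\bar G$. This vector has square $-2(g-1)=-\frac12(\chi+\sigma)$, so
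\eqref{eq:Squares} holds for $X_h$. It holds also for $X_h\#(q-p)\CPbar$, since
blowing up preserves $B^\perp$ and $\chi+\sigma$. By Corollary
\ref{cor:Confine}, these manifolds represent infinitely many diffeomorphism
types.

Finally, $\chi+\sigma=2p+2$, and so for $\Lambda\in B^\perp$ there is an integer
$m$ with
$$
|\Lambda^2+\chi+\sigma|=(p+1)\,|2-m^2|\geq p+1.
$$
The existence of $\Lambda_j$ would require $2j\geq p+1$, which gives the last
assertions.
\end{proof}

\subsection{Simply connected manifolds with a core of rank four}
\begin{lem}
\label{lem:SimplyConnected}
For each $g\geq1$ there is a simply connected, minimal symplectic four-manifold
$M$ with $\chi=4g+6$ and $\sigma=-2$ which contains
\begin{enumerate}
\item a system of $2g$ tori with simply connected complement, and
\item a symplectic surface of genus two and square zero disjoint from these
tori.
\end{enumerate}
\end{lem}

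\begin{proof}
Give every block of $\Sigma\times C$ type I. Let $C^\circ$ be the complement in
$C$ of a small open disk disjoint from the $Q_j$. Take $(S,F)$ from Corollary
\ref{cor:Seed}, let $S^\circ$ be the exterior of $F$, and, after rescaling, form
the symplectic sum
$$
Z=S^\circ\cup(\Sigma\times C^\circ).
$$
It is minimal by (S3). It has $\sigma=-2$ and $\chi=6+(-2)(2-2g)+4=4g+6$. Since
$S^\circ$ is simply connected, van Kampen's theorem gives
$$
\pi_1(Z)=\bigl(\pi_1(\Sigma)\times\pi_1(C^\circ)\bigr)\big/
\langle\!\langle\pi_1(\Sigma),\partial C^\circ\rangle\!\rangle=\pi_1(C).
$$

Let $Z^\circ\subset Z$ be the exterior of all $4g$ tori. We claim that their
meridians are trivial in $\pi_1(Z^\circ)$. All the tori lie over the set
$\Gamma=\bigcup_j(c_j\cup d_j)$, whose complement in $C^\circ$ is connected. So
if $v\notin\Gamma$, any loop in $\Sigma\times\{v\}$ can be moved into
$\partial S^\circ$ without meeting the tori. It is therefore null-homotopic in
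their complement. Now the meridian of any one of the tori bounds its punctured
dual torus, and so is conjugate to the commutator of two standard generators of
that punctured torus. We can take one generator to be $b_i\times\{v\}$ with
$v\notin\Gamma$. That generator is trivial, so the commutator is trivial, as
claimed.

The map $\pi_1(Z^\circ)\to\pi_1(Z)$ is onto, and its kernel is normally
generated by the meridians. Hence $\pi_1(Z^\circ)=\pi_1(C)$.

Let $M$ be obtained from $Z$ by surgering the blocks $(1,j)$, $1\leq j\leq g$.
It is symplectic and minimal, with the same $\chi$ and $\sigma$. The exterior
$W\subset M$ of the $2g$ tori in the blocks $(2,j)$ is the union of $Z^\circ$
with $2g$ copies of $T^2\times D^2$. Since the meridians are trivial, attaching
these kills the conjugacy classes of all the $c_j$ and $d_j$ in $\pi_1(C)$. So
$W$ is simply connected, and so is $M$. The tori of the blocks $(2,j)$ keep
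their duals and form a system. For Assertion (2), take $\Sigma\times\{v\}$ with
$v$ a point of $C^\circ$ away from the neck and outside all the $Q_j$.
\end{proof}

\begin{lem}
\label{lem:Lattice}
Let $L$ be a unimodular lattice of signature $(1,3)$, and let $k,e\in L$ satisfy
$e^2=0$ and $k\cdot e=2$. If $\lambda\in L$ is orthogonal to $k$, then
$$
-4\lambda^2=k^2y^2+a^2+b^2
$$
for some integers $y,a,b$.
\end{lem}

\begin{proof}
Let $e_0$ be a primitive vector of which $e$ is a multiple. As $L$ is
unimodular, some vector has product one with $e_0$. The argument of Lemma
\ref{lem:Core} shows that $e_0^\perp/\ZZ e_0$ is unimodular and negative
definite of rank two. It is therefore $\langle-1\rangle\oplus\langle-1\rangle$,
and every vector orthogonal to $e$ has square $-(a^2+b^2)$ for some integers
$a,b$.

Put $y=\lambda\cdot e$. The vector $2\lambda-yk$ is orthogonal to $e$, and its
square is $4\lambda^2+k^2y^2$. The lemma follows.
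\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SimplyConnected}]
Write $p=2g+1$ and take $M$ from Lemma \ref{lem:SimplyConnected}. Then
$$
b_2^+(M)=p,\qquad b_2^-(M)=p+2,\qquad K_M^2=2\chi+3\sigma=4p+2.
$$
By Lemma \ref{lem:Core}, the core $L$ of the system is unimodular of signature
$(1,3)$. The genus-two surface defines a vector $e\in L$ with $e^2=0$, and
$\bar K_M\cdot e=2$ by the adjunction formula.

Let $X_h$ be given by Proposition \ref{prop:Signs} and put
$X=X_h\#(q-p-2)\CPbar$. This manifold is symplectic and simply connected, and it
is minimal if $q=p+2$. The intersection form of $X_h$ is odd because its
signature is $-2$. By Freedman's theorem \cite{Freedman}, $X$ is homeomorphic to
$p\,\CP\#q\,\CPbar$. Corollary \ref{cor:Confine} shows that infinitely many
diffeomorphism types occur as $h$ varies.

If $\Lambda\in B^\perp$, the same corollary shows that $\Lambda\in U^\perp$ and
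$\bar\Lambda\cdot\bar K_M=0$. Lemma \ref{lem:Lattice} with $k=\bar K_M$ then
gives \eqref{eq:Ternary}. In particular, $B^\perp$ is negative semidefinite and
contains no hyperbolic plane. Since $\chi+\sigma=2p+2$, the last assertion is
Lemma \ref{lem:Density} below.
\end{proof}

\appendix
\section{Sums of two squares}
\label{sec:Squares}
We use two classical facts. A positive integer is a sum of two squares if and
only if each prime congruent to $3$ modulo $4$ divides it to an even power. By
Landau's theorem \cite{Landau}, the number of such integers up to $x$ is
$O(x/\sqrt{\log x})$.

\begin{lem}
\label{lem:Density}
Fix $N\geq0$. The number of positive integers $p\leq x$ for which the equation
\begin{equation}
\label{eq:Diophantine}
4(2p+2+i)=(4p+2)y^2+a^2+b^2
\end{equation}
has a solution in integers with $|i|\leq N$ is $O_N(x/\sqrt{\log x})$.
\end{lem}

\begin{proof}
Suppose $p>N/2$. The left-hand side is then less than $4(4p+2)$, so $y^2$ is $0$
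or $1$. Thus one of
$$
8p+8+4i,\qquad 4p+6+4i,\qquad |i|\leq N,
$$
is a sum of two squares. These are finitely many injective linear functions of
$p$. By Landau's theorem, each is a sum of two squares for only
$O_N(x/\sqrt{\log x})$ values $p\leq x$.
\end{proof}

Finally, we check the examples given after Theorem \ref{thm:SimplyConnected}.
The class $\Lambda_j$ would give a solution of \eqref{eq:Diophantine} with
$i=-2j$, so one of $8p+8-8j$ and $4p+6-8j$ would be a sum of two squares. For
$p=11$ and $j=1$ these numbers are $88=2^3\cdot11$ and $42=2\cdot3\cdot7$. For
$p=237$ they are as follows:
$$
\begin{array}{c|c|c}
j&8p+8-8j&4p+6-8j\\ \hline
1&1896=2^3\cdot3\cdot79&946=2\cdot11\cdot43\\
2&1888=2^5\cdot59&938=2\cdot7\cdot67\\
3&1880=2^3\cdot5\cdot47&930=2\cdot3\cdot5\cdot31
\end{array}
$$
Each is divisible exactly once by a prime congruent to $3$ modulo $4$, so none
is a sum of two squares.

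\end{document}
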